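\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

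\title[Periods and theta functions at arbitrary level]
{Periods of Modular Forms and Jacobi Theta Functions at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the sum of the Hecke eigenforms on $\Gamma_0(N)$, weighted by
the products of their even and odd period polynomials, as a single product
of two Kronecker theta quotients, for every $N\ge1$. The identity was
proved by Zagier for $N=1$ and by Choie, Park, and Zagier for squarefree $N$.
In general the sum must be taken over the eigenforms of the Hecke operators
defined by all matrices of given determinant in the Eichler order of
level $N$. On these forms, old or new, the triple product with two
level-one eigenfunctions factors at every prime.
It follows that the cuspidal part of one product $G_a(\tau)G_b(N\tau)$,
with $a\ne b$ and $a,b\ge4$, generates $S_{a+b}(\Gamma_0(N))$ under these
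operators.
\end{abstract}

\maketitle

\section{Introduction}

We prove a closed formula for the periods of the Hecke eigenforms of all
weights on $\Gamma_0(N)$, with no restriction on $N$. Zagier
\cite{Zagier} found that at level one the eigenforms, multiplied by their
period polynomials in two variables, add up to a product of theta functions.
Choie, Park, and Zagier \cite{CPZ} extended this to squarefree levels.
Each term of the sum has three factors depending on the eigenform and is
divided by its norm, so the sum changes with the choice of an orthogonal
basis. At squarefree level the Atkin--Lehner involutions single out a basis
of the oldforms. At other levels they need not, and the operators $U_p$ need
not be diagonalizable. The remaining problem thus has two parts: to find
the basis, and to prove the identity for it.

Let $k\ge4$ be even, and put $q=e^{2\pi i\tau}$. For even $a\ge2$ write
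$G_a=-B_a/2a+\sum_{n\ge1}\sigma_{a-1}(n)q^n$, and put
\[
 M_k^\flat(N)=S_k(\Gamma_0(N))\oplus\bigoplus_{d\mid N}\C\,G_k(d\tau).
\]
For squarefree $N$ this is all of $M_k(\Gamma_0(N))$. In general it omits
the Eisenstein series attached to nontrivial characters, for which either
the even or the odd period polynomial is zero
(Remark~\ref{rem:other-Eis}). For $n\ge1$, put
\[
 \cM_n=\left\{\sm a b{Nc}d:\ a,b,c,d\in\Z,\ ad-Nbc=n\right\},
 \qquad
 \bT_nf=n^{k/2-1}\sum_{\gamma\in\Gamma_0(N)\backslash\cM_n}f|\gamma .
\]
The entry $a$ is not required to be prime to $N$. If $(n,N)=1$, then
$\bT_n$ is the usual operator $T_n$.

\begin{theorem}\label{thm:basis}
The space $M_k^\flat(N)$ has a unique basis $\cB_{k,N}$ consisting of forms
$f=\sum a_n(f)q^n$ with
\[
 a_1(f)=1,\qquad \bT_nf=a_n(f)f\quad\text{for every }n\ge1.
\]
These forms have real coefficients and are eigenvectors of the Fricke
involution. They are pairwise orthogonal, and $(f,f)_N\ne0$ for each of them.
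\end{theorem}

Here $(\ ,\ )_N$ is the Petersson integral over $\Gamma_0(N)\backslash\Hh$,
with no volume factor. The period polynomial of a cusp form is
$r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}\,d\tau$. Both are extended to
Eisenstein series in Section~\ref{sec:prelim}. For $f\in\cB_{k,N}$, put
\[
 R_f(X,Y)=\frac{r_f(X)r_f(Y)-r_f(-X)r_f(-Y)}{2\,(2i)^{k-3}\,(f,f)_N}.
\]
The Kronecker function is
\[
 F_\tau(u,v)=\frac{\theta_\tau'(0)\,\theta_\tau(u+v)}{\theta_\tau(u)\,\theta_\tau(v)},
 \qquad
 \theta_\tau(u)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)u}.
\]

\begin{theorem}\label{thm:main}
For every $N\ge1$ there is an identity of Laurent series in $T$,
\begin{align*}
 &F_\tau(XT,YT)\,F_{N\tau}(T,-NXYT)\\
 &\qquad=\frac{(X+Y)(NXY-1)}{NXY}
   \left(\frac1{XYT^2}-2G_2(\tau)+2NG_2(N\tau)\right)\\
 &\qquad\qquad+\sum_{\substack{k\ge4\\k\ \mathrm{even}}}\
   \sum_{f\in\cB_{k,N}}R_f(X,Y)\,f(\tau)\,\frac{T^{k-2}}{(k-2)!}.
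\end{align*}
\end{theorem}

For squarefree $N$, the basis $\cB_{k,N}$ consists of Atkin--Lehner
eigenforms and this is the main theorem of \cite{CPZ}. At other levels the
coefficients of $f$ can lie outside the field of the underlying newform.
For example, the elements of $\cB_{12,4}$ coming from $\Delta$ are
\begin{equation}\label{eq:example}
 \Delta(\tau)-4096\,\Delta(4\tau),\qquad
 \Delta(\tau)+4\bigl(3\pm\sqrt{265}\bigr)\Delta(2\tau)+4096\,\Delta(4\tau).
\end{equation}
Proposition~\ref{prop:unique} shows that in large weight this choice is forced.

\begin{corollary}[Generation by one product]\label{cor:cyclic}
Let $a,b\ge4$ be even and $k=a+b$. For every cusp form $f\in\cB_{k,N}$,
\[
 \bigl(G_a(\tau)G_b(N\tau),f\bigr)_N
 =\frac{(b-1)!\,(k-2)!}{(2\pi i)^b(4\pi)^{k-1}}\,L(f,k-1)\,L(f,b).
\]
If $a\ne b$, the cuspidal parts of the forms
$\bT_n\bigl(G_a(\tau)G_b(N\tau)\bigr)$, $n\ge1$, span $S_k(\Gamma_0(N))$.
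\end{corollary}

The Laurent coefficients of the theta product are sums of products of two
nearly holomorphic Eisenstein series. Rankin's method evaluates their
pairing with a newform. For an oldform we lower the level one prime at a
time by taking traces. The resulting recursion has a solution with four
exponential terms, each weighted by a value of the Euler polynomial $P_p$ of
the newform. An element of $\cB_{k,N}$ is described at $p$ by a polynomial
$Q$ satisfying
\[
 (1-\xi z+z^2)\,Q(z)=P_p(z)\pm z^{\deg Q+2}P_p(1/z).
\]
This equation combines the four terms in pairs and leaves a product of two
values of $Q$ (Theorem~\ref{thm:factor}). These two values are the factors
by which the two periods of the oldform differ from those of the newform.

The reduction to Rankin--Cohen brackets and the use of Rankin's method
\cite{Rankin} follow \cite{Zagier,CPZ}; we use the nearly holomorphic form
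of the method due to Shimura \cite{Shimura76}. The operators
$U_p+W_NU_pW_N$ from which we construct $\cB_{k,N}$ were introduced by Pizer
\cite{Pizer}, with an additional Atkin--Lehner term when $p\,\|\,N$. He
proved that they restore multiplicity one for cusp forms. We need explicit
eigenvectors and the Eisenstein case, and therefore give the argument.
Computing Petersson products of oldforms by traces is a standard device.
The new step is their factorization on Pizer's eigenvectors.

Products of two Eisenstein series of higher level are related to Manin
symbols by Borisov and Gunnells \cite{BG}. Dickson and Neururer \cite{DN}
and Fujiyoshi \cite{Fujiyoshi} prove that a particular family of such
products spans the cusp forms, under conditions on the square factors of
$N$. Corollary~\ref{cor:cyclic} allows Hecke operators, and it does not
remove those conditions.

Section~\ref{sec:prelim} fixes the normalizations and expands the theta
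product. Section~\ref{sec:Hecke} constructs the basis, and
Section~\ref{sec:triple} proves the factorization.
Theorems~\ref{thm:basis} and~\ref{thm:main} are proved in
Section~\ref{sec:identity}. Section~\ref{sec:consequences} contains the
consequences, including the recovery of the cuspidal eigenforms of level
four from the theta product.

\section{Periods and the Kronecker function}\label{sec:prelim}

\subsection{Group-action conventions}

All weights are even. For $h$ of weight $w$ and
$\gamma=\sm abcd\in\mathrm{GL}_2^+(\Q)$, put
$h|\gamma=(\det\gamma)^{w/2}(c\tau+d)^{-w}h(\gamma\tau)$. Write
\[
 h^{(d)}=h|\sm d001,\qquad
 u_ph=\sum_{s\bmod p}h|\sm1s0p,\qquad
 W_L=\sm0{-1}L0 .
\]
Thus $h^{(d)}(\tau)=d^{w/2}h(d\tau)$ and $U_p=p^{w/2-1}u_p$.

A \emph{level-one eigenfunction} is a nearly holomorphic modular form $h$
on $\SL(\Z)$ such that $u_ph+h^{(p)}=\lambda_p(h)h$ for every prime $p$.
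We call $h$ \emph{primitive of level $M$} if it is a normalized cuspidal
newform on $\Gamma_0(M)$, or if $M=1$ and $h$ is a level-one eigenfunction.
For a newform put $\lambda_p(h)=p^{1-w/2}a_p(h)$. Put $\epsilon_p=1$ if
$p\nmid M$, and $\epsilon_p=0$ otherwise. By \cite{AL},
\begin{equation}\label{eq:U}
 u_ph^{(d)}=
 \begin{cases}
  p\,h^{(d/p)},&p\mid d,\\
  \lambda_p(h)h^{(d)}-\epsilon_ph^{(pd)},&p\nmid d,
 \end{cases}
\end{equation}
and there is a sign $w_h$ such that
\begin{equation}\label{eq:W}
 h^{(d)}|W_{dMe}=w_h\,h^{(e)}\qquad(d,e\ge1).
\end{equation}

\subsection{The Petersson product}

Put $\tau=x+iy$. Let $h$ be nearly holomorphic and $f$ holomorphic, both of
weight $k\ge4$ on $\Gamma_0(N)$. At each cusp choose a coordinate and a
constant $c>0$, and remove the region $y>cT$. The degree of $h$ in $1/y$
is at most $k/2$. Hence the zeroth Fourier coefficient of $h\bar fy^{k-2}$
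at a cusp is a polynomial in $y$, up to an exponentially small term. The
integral of $h\bar fy^{k-2}\,dx\,dy$ over the truncated surface is therefore
a polynomial in $T$, up to $o(1)$. Its constant term does not depend on the
constants $c$, and is denoted by $(h,f)_N$.

This is Zagier's extension of the Petersson product \cite{ZagierRS}; see also
\cite{PP}. It is the usual integral when $f$ is cuspidal. Since it does not
depend on the truncation, the usual changes of variable remain valid. Thus
passing to a subgroup multiplies the product by the index, $W_N$ is an
isometry, and $W_NU_pW_N$ is adjoint to $U_p$ for $p\mid N$. If all but one
of the factors of the integrand have level $L\mid N$, one may replace the
remaining factor by its trace $\Tr^N_L$ and integrate at level $L$.

\subsection{Period polynomials}

For $f\in M_k(\Gamma_0(N))$, the series $L(f,s)=\sum_{n\ge1}a_n(f)n^{-s}$
continues to $\C$ with at most a simple pole at $s=k$. Define
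\begin{equation}\label{eq:rho}
 r_f(X)=\sum_{j=-1}^{k-1}\rho_j(f)X^j,\qquad
 \rho_j(f)=-\frac{(k-2)!}{(2\pi i)^{k-1-j}}
 \lim_{s\to j}\frac{L(f,k-1-s)}{\Gamma(s+1)}.
\end{equation}
For a cusp form the two extreme coefficients vanish, and this is the integral
of the introduction. At level one it is the extended period polynomial of
\cite[\S2]{Zagier}. The definition and the functional equation give
\begin{align}
 \rho_j(f^{(d)})&=d^{\,j+1-k/2}\rho_j(f),\label{eq:rho-scale}\\
 \rho_{k-2-j}(f|W_N)&=(-1)^{j+1}N^{k/2-1-j}\rho_j(f).\label{eq:rho-Fricke}
\end{align}
We write $r_f^{\mathrm{ev}}$ and $r_f^{\mathrm{od}}$ for the even and odd
parts of $r_f$.

\begin{remark}\label{rem:other-Eis}
A complement of $M_k^\flat(N)$ is spanned by Eisenstein series $f$ for which
$L(f,s)$ is a Dirichlet polynomial times $L(\chi,s)L(\bar\chi,s-k+1)$, with
$\chi$ primitive and nontrivial. Then $\rho_{-1}(f)=0$, and $\rho_j(f)=0$
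whenever $j\ge0$ and $(-1)^j=\chi(-1)$. The numerator of $R_f$ is therefore
zero.
\end{remark}

\subsection{The Laurent expansion}

Put $D=(2\pi i)^{-1}\partial_\tau$ and $\omega=-1/(4\pi y)$. The raising
operator in weight $w$ is $\delta=D+w\omega$. It is a derivation and
commutes with the slash operators. Put $G_2^*=G_2-\omega/2$, and $G_a^*=G_a$
for $a\ge4$. Define
\[
 \varphi_{a,j}=-\frac{2\,\delta^jG_a^*}{j!\,(j+a-1)!}\quad(j\ge0),
 \qquad \varphi_{2,-1}=1,
\]
and put $\varphi_{a,j}=0$ for all other negative $j$. Each nonzero
$\varphi_{a,j}$ is a level-one eigenfunction of weight $a+2j$, with
\begin{equation}\label{eq:Eis-eigen}
 \lambda_p(\varphi_{a,j})=\sqrt p\,\bigl(p^{(a-1)/2}+p^{(1-a)/2}\bigr).
\end{equation}
For even $a,b\ge2$, put
\begin{equation}\label{eq:bracket}
 B^N_{a,b,m}=N^{-b/2}\sum_{j}(-1)^j\,\varphi_{a,m-j}\,\varphi_{b,j}^{(N)}.
\end{equation}

\begin{proposition}\label{prop:expansion}
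For even $k\ge4$, the coefficient of $T^{k-2}$ in the theta product of
Theorem~\ref{thm:main} is
\begin{equation}\label{eq:K}
 K_{k,N}=\sum_{\substack{a+b+2m=k\\m\ge-1}}
 (X^{a-1}+Y^{a-1})\bigl(1-(NXY)^{b-1}\bigr)(XY)^m\,B^N_{a,b,m},
\end{equation}
and each $B^N_{a,b,m}$ in this sum belongs to $M_k^\flat(N)$. The only other
terms of the product are those in $T^{-2}$ and $T^0$ displayed in
Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The Laurent expansion of \cite[\S3]{Zagier} is
\begin{gather*}
 F_\tau(u,v)=\sum_{a\ge2\ \mathrm{even}}(u^{a-1}+v^{a-1})\,\Phi_a(\tau,uv),\\
 \Phi_a(\tau,t)=\frac{\one_{a=2}}t-2\sum_{j\ge0}\frac{D^jG_a(\tau)}{j!\,(j+a-1)!}\,t^j .
\end{gather*}
From $D\omega=-\omega^2$ one obtains, by induction on $j$,
\[
 \frac{\delta^jG_a}{j!\,(j+a-1)!}
 =\sum_{l=0}^j\frac{\omega^{j-l}}{(j-l)!}\,\frac{D^lG_a}{l!\,(l+a-1)!},
\]
and $\delta^j\omega=j!\,\omega^{j+1}$ when $\omega$ is given weight two. Hence
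$e^{\omega t}\Phi_a(\tau,t)=\sum_j\varphi_{a,j}t^j$. The exponential factors
at $(\tau,t)$ and $(N\tau,-Nt)$ are inverse to each other, so
\[
 \Phi_a(\tau,t)\,\Phi_b(N\tau,-Nt)=\sum_mB^N_{a,b,m}t^m .
\]
Put $t=XYT^2$. This gives \eqref{eq:K}. The terms with $a+b+2m<4$ have
$a=b=2$, and
\[
 B^N_{2,2,-2}=-\frac1N,\qquad
 B^N_{2,2,-1}=\frac2N\,G_2(\tau)-2G_2(N\tau).
\]
They give the first two terms in Theorem~\ref{thm:main}.

The function $B^N_{a,b,m}$ is holomorphic because the $\Phi_a$ are. By
\eqref{eq:bracket} it is a modular form of weight $k$ on $\Gamma_0(N)$. If
$h$ has level one and $\gamma\in\SL(\Z)$ has lower left entry $c$, then
$h^{(N)}|\gamma=h|\sm e*0{N/e}$ with $e=(c,N)$. Thus the constant term of
$B^N_{a,b,m}|\gamma$ depends only on $(c,N)$. The same holds for the
Eisenstein series $G_k^{(d)}$, $d\mid N$. These are linearly independent, so
the constant terms of their linear combinations give every function of
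$(c,N)$. One such combination differs from $B^N_{a,b,m}$ by a cusp form.
\end{proof}

\section{Eigenforms for the Eichler order}\label{sec:Hecke}

\subsection{The oldforms attached to a newform}

Let $g$ be a normalized cuspidal newform of weight $k$ and level $M\mid N$,
or let $g=G_k$ and $M=1$. Let $V_g$ be the space with basis $g^{(d)}$,
$d\mid N/M$. By \cite{AL}, $M_k^\flat(N)$ is the orthogonal direct sum of the
$V_g$. Each $V_g$ is a full joint eigenspace in $M_k(\Gamma_0(N))$ for the
$T_\ell$ with $\ell\nmid N$. Put
\[
 r_p=v_p(N/M),\qquad \mu_p=p^{-k/2}a_p(g),\qquad \nu_p=\epsilon_p/p,
\]
and let
\[
 P_p(z)=1-\mu_pz+\nu_pz^2 .
\]
Thus $P_p(p^{k/2-s})^{-1}$ is the Euler factor of $L(g,s)$. For $p\mid N$ put
$C_p=U_p+W_NU_pW_N$.

Identify $V_g$ with the tensor product, over $p\mid N$, of the spaces of
polynomials of degree at most $r_p$, by sending $g^{(d)}$ to
$\bigotimes_pz^{v_p(d)}$. By \eqref{eq:W}, $W_N$ is $w_g$ times the tensor
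product of the reversals $Q(z)\mapsto z^{r_p}Q(1/z)$. By \eqref{eq:U},
$p^{-k/2}U_p$ acts only on the factor at $p$, by
\[
 z^i\longmapsto z^{i-1}\quad(i\ge1),\qquad 1\longmapsto\mu_p-\nu_pz .
\]
Hence $C_p$ also acts only on that factor.

\begin{lemma}\label{lem:Jacobi}
Suppose $r=r_p\ge1$. On the factor at $p$, the operator $p^{-k/2}C_p$ has
$r+1$ distinct real eigenvalues. For each eigenvalue $\xi$ there is a unique
eigenvector $Q$ with $Q(0)=1$. It has real coefficients, and for a sign
$\eta$ it satisfies
\begin{gather}
 Q(z)=\eta\,z^rQ(1/z),\label{eq:reciprocal}\\
 (1-\xi z+z^2)\,Q(z)=P_p(z)+\eta\,z^{r+2}P_p(1/z).\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
The operator sends $z^i$ to $z^{i-1}+z^{i+1}$ for $0<i<r$, and
\[
 1\longmapsto\mu_p+(1-\nu_p)z,\qquad
 z^r\longmapsto(1-\nu_p)z^{r-1}+\mu_pz^r .
\]
Its matrix is real and tridiagonal, with positive entries next to the
diagonal. A diagonal change of basis makes it symmetric. An eigenvector is
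determined by its constant coefficient, so the eigenvalues are simple. The
operator commutes with reversal, which gives \eqref{eq:reciprocal}. Finally,
it sends $Q=\sum c_iz^i$ to
\[
 (z+z^{-1})Q(z)-z^{-1}\bigl(c_0P_p(z)+c_rz^{r+2}P_p(1/z)\bigr).
\]
Taking $c_0=1$ and $c_r=\eta$ proves \eqref{eq:Q}.
\end{proof}

\begin{construction}\label{constr:basis}
For each $p\mid N/M$, choose a polynomial $Q_p=\sum_ic_{p,i}z^i$ as in
Lemma~\ref{lem:Jacobi}, and put
\begin{equation}\label{eq:f}
 f=\sum_{d\mid N/M}\Bigl(\prod_{p\mid N/M}c_{p,v_p(d)}\Bigr)g^{(d)} .
\end{equation}
Let $\cB_{k,N}$ be the set of forms obtained from all $g$ and all choices
of the $Q_p$.
\end{construction}

The set $\cB_{k,N}$ is a basis of $M_k^\flat(N)$. Its elements have real
coefficients, satisfy $a_1(f)=1$, and are eigenvectors of $W_N$. Each spans
a joint eigenspace of the $T_\ell$ and the $C_p$ in $M_k(\Gamma_0(N))$. These
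operators are self-adjoint and the eigenvalues are real, so the basis is
orthogonal. By \eqref{eq:rho-scale},
\begin{equation}\label{eq:rho-f}
 \rho_j(f)=\rho_j(g)\prod_{p\mid N/M}Q_p\bigl(p^{\,j+1-k/2}\bigr).
\end{equation}
For $g=\Delta$ and $N=4$ one has $\mu_2=-3/8$. The eigenvectors are $1-z^2$
and $1+cz+z^2$ with $c^2+\mu_2c=1$, which gives \eqref{eq:example}.

\subsection{Hecke operators of arbitrary index}

\begin{proposition}\label{prop:Hecke}
For $f\in\cB_{k,N}$ and $n\ge1$, one has $\bT_nf=a_n(f)f$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_0(N)$. We first show that $\bT_n$ commutes with $C_p$.
Up to a scalar, $C_p$ is the sum of the two double cosets
\[
 \Gamma\sm100p\Gamma=\coprod_{s\bmod p}\sm10{sN}p\Gamma,\qquad
 \Gamma\sm p001\Gamma=\coprod_{s\bmod p}\sm ps01\Gamma .
\]
Multiply this sum on the right by $\cM_n$. The multiplicity of
$\gamma=\sm ab{Nc}d\in\cM_{pn}$ in the product is the number of the $2p$
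displayed representatives $\sigma$ for which $\sigma^{-1}\gamma\in\cM_n$.
For the two families the conditions are, respectively,
\[
 d\equiv0,\ c\equiv sa\pmod p,\qquad\qquad
 a\equiv0,\ b\equiv sd\pmod p .
\]
Now $p\mid ad$. The multiplicity is $1$ if $p$ divides just one of $a,d$,
and it is $p(\one_{p\mid b}+\one_{p\mid c})$ if $p$ divides both. It is
therefore unchanged when $\gamma$ is replaced by its adjugate. Adjugation
reverses products, preserves $\cM_n$, and exchanges the two double cosets.
Hence the product in the opposite order is the same.

The same argument applies to $T_\ell$ for a prime $\ell\nmid N$. Here the
multiplicity of $\gamma$ is the number of sublattices of index $\ell$ in
$\Z^2$ that contain $\gamma\Z^2$. It is $\ell+1$ if
$\gamma\equiv0\pmod\ell$, and $1$ otherwise. It follows that $\bT_nf$ is a
multiple of $f$.

To compute $a_1(\bT_nf)$, divide $\cM_n$ according to the greatest common
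divisor $e$ of the first column. Each part is stable under left
multiplication by $\Gamma$ and right multiplication by $\sm1{1/e}01$. Its
contribution to $\bT_nf$ has period $1/e$, and so has no term in $q^1$ when
$e>1$. For $e=1$ the matrices $\sm1s0n$, $s\bmod n$, are representatives,
and their contribution is $\sum_la_{nl}(f)q^l$. Thus $a_1(\bT_nf)=a_n(f)$.
\end{proof}

\section{Triple products of oldforms}\label{sec:triple}

Fix $g$ as in Section~\ref{sec:Hecke}. Let $\varphi,\psi$ be level-one
eigenfunctions whose weights have sum $k$, and write
\[
 \lambda_p(\varphi)=\sqrt p\,(\alpha_p+\alpha_p^{-1}),\qquad
 \lambda_p(\psi)=\sqrt p\,(\beta_p+\beta_p^{-1}).
\]
They need not be Eisenstein series.

\begin{theorem}[Factorization]\label{thm:factor}
For the form $f$ of \eqref{eq:f},
\[
 (\varphi\psi^{(N)},f)_N=(\varphi\psi^{(M)},g)_M
 \prod_{p\mid N/M}(\sqrt p\,\beta_p)^{r_p}\,
 Q_p\Bigl(\frac1{\alpha_p\beta_p}\Bigr)\,Q_p\Bigl(\frac{\alpha_p}{\beta_p}\Bigr).
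\]
\end{theorem}

We first compute the pairing with each $g^{(d)}$, and then sum over $d$.

\subsection{Traces}

\begin{lemma}\label{lem:trace}
Let $h$ be primitive of level $M'$, and let $L=dM'e$ with $p\nmid e$. Then
\[
 \Tr^{pL}_Lh^{(pd)}=\lambda_p(h)h^{(d)}-\epsilon_ph^{(d/p)},
\]
where $\epsilon_p$ refers to $M'$ and the last term is omitted if $p\nmid d$.
\end{lemma}

\begin{proof}
If $p\nmid L$, the left side is $u_ph^{(d)}+h^{(pd)}=\lambda_p(h)h^{(d)}$.
If $p\mid L$, the trace is the sum over the matrices $\sm10{sL}1$, $s\bmod p$.
The left side is then
\[
 \sum_{s\bmod p}h^{(d)}|\sm p0{sL}1=\bigl(u_p(h^{(d)}|W_L)\bigr)|W_L .
\]
Apply \eqref{eq:W}, the second case of \eqref{eq:U}, and \eqref{eq:W} again.
\end{proof}

\subsection{The recursion}

For $j\in\Z$, let $\chi_j(z)=(z^{j+1}-z^{-j-1})/(z-z^{-1})$. These Laurent
polynomials satisfy
\[
 \chi_{j+1}=\chi_1\chi_j-\chi_{j-1},\qquad
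 \chi_0=1,\quad\chi_{-1}=0,\quad\chi_{-2}=-1 .
\]
Put $H_p(0,0)=1$, and for all other $i,j\ge0$ put
\begin{equation}\label{eq:H}
 H_p(i,j)=\chi_i(\alpha_p)\chi_j(\beta_p)
 -\mu_p\chi_{i-1}(\alpha_p)\chi_{j-1}(\beta_p)
 +\nu_p\chi_{i-2}(\alpha_p)\chi_{j-2}(\beta_p).
\end{equation}
At $(0,0)$ the right side of \eqref{eq:H} is $1+\nu_p$.

\begin{proposition}\label{prop:recursion}
Put $t(d,e)=(\varphi\psi^{(dMe)},g^{(d)})_{dMe}$. Then
\[
 t(d,e)=t(1,1)\,(de)^{1/2}\prod_{p\mid de}H_p\bigl(v_p(d),v_p(e)\bigr).
\]
\end{proposition}

\begin{proof}
Fix $p$ and put $L=dMe$. In $t(d,pe)$ the factors $\varphi$ and $g^{(d)}$
have level $L$. Lemma~\ref{lem:trace}, applied to $\psi^{(pL)}$, gives
\[
 t(d,pe)=\lambda_p(\psi)\,t(d,e)-E,\qquad
 E=(\varphi\psi^{(L/p)},g^{(d)})_L,
\]
with $E=0$ if $p\nmid L$. Suppose $p\mid L$. There are three cases.

\smallskip\noindent
\emph{The prime divides $e$.} All three factors have level $L/p$. Hence
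$E=p\,t(d,e/p)$ if $p^2\mid L$, and $E=(p+1)\,t(d,e/p)$ otherwise.

\smallskip\noindent
\emph{The prime divides $d$ but not $e$.} Replace $g^{(d)}$ by its trace to
level $L/p$. By Lemma~\ref{lem:trace},
\[
 E=p\mu_p\,t(d/p,e)-p\nu_p\,t(d/p^2,pe),
\]
where the last term is omitted if $p^2\nmid d$.

\smallskip\noindent
\emph{The prime does not divide $de$.} The trace of $g^{(d)}$ to level
$L/p$ has the same eigenvalues as $g$ for the $T_\ell$, $\ell\nmid L$.
Since $M\nmid L/p$, this trace is zero, and $E=0$.

\smallskip
Fix $d_0,e_0$ prime to $p$, and put
$s(i,j)=p^{-(i+j)/2}\,t(d_0p^i,e_0p^j)$, with $s(i,j)=0$ when an index is
negative. Dropping the subscript $p$, we have proved
\begin{align}
 s(i,1)&=\chi_1(\beta)s(i,0)-\mu\,s(i-1,0)+\nu\,s(i-2,1),\label{eq:rec1}\\
 s(i,j+1)&=\chi_1(\beta)s(i,j)-\bigl(1+\nu\one_{(i,j)=(0,1)}\bigr)s(i,j-1)
 \qquad(j\ge1).\label{eq:rec2}
\end{align}
Applying $W_{dMe}$ gives $t(d,e)=w_g(\psi\varphi^{(dMe)},g^{(e)})_{dMe}$.
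The same relations therefore hold with the two indices exchanged and
$\alpha$ in place of $\beta$. Taking $j=0$ in these exchanged relations gives
\[
 s(i,0)=s(0,0)\bigl(\chi_i(\alpha)-\nu\chi_{i-2}(\alpha)\bigr)=s(0,0)H(i,0)
 \qquad(i\ge1).
\]
Next, \eqref{eq:rec1} gives
\[
 s(i,1)=s(0,0)\bigl(\chi_1(\beta)\chi_i(\alpha)-\mu\chi_{i-1}(\alpha)\bigr)
 =s(0,0)H(i,1)\qquad(i\ge0).
\]
This is immediate for $i=0,1$. For $i\ge2$ it follows by induction, since
the terms containing $\nu$ cancel. Finally, $H$ satisfies \eqref{eq:rec2},
by the recursion for $\chi_j(\beta)$ and the value of the right side of
\eqref{eq:H} at $(0,0)$. Thus $s(i,j)=s(0,0)H(i,j)$ for all $i,j\ge0$.
Induction on the number of prime factors of $de$ completes the proof.
\end{proof}

\subsection{Summation against an eigenvector}

\begin{lemma}\label{lem:sum}
Let $Q=\sum_{i=0}^rc_iz^i$ be as in Lemma~\ref{lem:Jacobi}. With the
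subscript $p$ omitted,
\[
 \sum_{i=0}^rc_i\,H(i,r-i)
 =\beta^r\,Q\Bigl(\frac1{\alpha\beta}\Bigr)\,Q\Bigl(\frac\alpha\beta\Bigr).
\]
\end{lemma}

\begin{proof}
Both sides are Laurent polynomials in $\alpha,\beta$, which we treat as
indeterminates. Put $z_1=1/(\alpha\beta)$ and $z_2=\alpha/\beta$, so that
\[
 \Lambda:=(\alpha-\alpha^{-1})(\beta-\beta^{-1})
 =z_1+z_1^{-1}-z_2-z_2^{-1}.
\]
Since $r\ge1$, formula \eqref{eq:H} applies to every term of the sum. It reads
\[
 \Lambda H(i,j)=\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,
 \alpha^{\sigma(i+1)}\beta^{\sigma'(j+1)}P(\alpha^{-\sigma}\beta^{-\sigma'}).
\]
Consequently
\[
 \Lambda\sum_{i=0}^rc_iH(i,r-i)=\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,
 \alpha^{\sigma}\beta^{\sigma'(r+1)}\,Q(\alpha^\sigma\beta^{-\sigma'})\,
 P(\alpha^{-\sigma}\beta^{-\sigma'}).
\]
By \eqref{eq:reciprocal} and $z_1z_2=\beta^{-2}$, one has
$\beta^{-r}Q(1/z_2)=\eta\,\beta^rz_1^rQ(z_2)$. The two terms with
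$\sigma=\sigma'$ therefore add up to
\[
 \beta^rQ(z_2)\,z_1^{-1}\bigl(P(z_1)+\eta z_1^{r+2}P(1/z_1)\bigr)
 =\beta^rQ(z_1)Q(z_2)\,(z_1+z_1^{-1}-\xi),
\]
where we used \eqref{eq:Q}. Replacing $\alpha$ by $\alpha^{-1}$ exchanges
$z_1$ and $z_2$. Hence the other two terms add up to
$-\beta^rQ(z_1)Q(z_2)(z_2+z_2^{-1}-\xi)$. The total is
$\Lambda\beta^rQ(z_1)Q(z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The $c_{p,i}$ are real, and $(\varphi\psi^{(N)},g^{(d)})_N=t(d,N/(Md))$.
By Proposition~\ref{prop:recursion},
\[
 (\varphi\psi^{(N)},f)_N
 =t(1,1)\prod_{p\mid N/M}p^{r_p/2}\sum_{i=0}^{r_p}c_{p,i}H_p(i,r_p-i).
\]
Apply Lemma~\ref{lem:sum} at each prime.
\end{proof}

\section{The theta identity}\label{sec:identity}

Put $\kappa=\bigl((2i)^{k-3}(k-2)!\bigr)^{-1}$. We prove the following formula
first at the level of the newform, and then transfer it to level $N$.

\begin{theorem}[Rankin's formula at arbitrary level]\label{thm:Rankin}
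Let $a,b\ge2$ be even, let $m\ge-1$, and suppose $k=a+b+2m\ge4$. For every
$f\in\cB_{k,N}$,
\begin{equation}\label{eq:Rankin}
 (B^N_{a,b,m},f)_N=\kappa\,\rho_m(f)\,\rho_{m+a-1}(f).
\end{equation}
\end{theorem}

\subsection{Newforms}

\begin{lemma}\label{lem:new}
Formula \eqref{eq:Rankin} holds for $N=M$ and $f=g$.
\end{lemma}

\begin{proof}
The main theorem of \cite{Zagier} is Theorem~\ref{thm:main} for $N=1$. By
\eqref{eq:K}, the coefficient of $X^{m+a-1}Y^m$ in $K_{k,1}$ is
$B^1_{a,b,m}$. Pairing it with $g$ proves the lemma for $M=1$, and in
particular for $g=G_k$.

Now let $g$ be cuspidal. The calculation is the classical one
\cite{Rankin,Shimura76}; we include it to fix the constants at levels with
square factors. By Stokes' theorem, $g$ is orthogonal to the image of $\delta$.
It is also orthogonal to Eisenstein series. Thus the terms of
\eqref{eq:bracket} containing $\varphi_{2,-1}$ do not contribute, and for
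$m=-1$ both sides of \eqref{eq:Rankin} vanish. For $m\ge0$, move all the
raising operators to the second factor. Vandermonde's identity gives
\begin{equation}\label{eq:parts}
 (B^M_{a,b,m},g)_M
 =\frac{4(-1)^m\binom{k-2}m\,M^{-b/2}}{(m+a-1)!\,(m+b-1)!}\,
 \bigl(G_a^*\cdot(\delta^mG_b^*)^{(M)},g\bigr)_M .
\end{equation}
Put $w=b+2m$, and let $\cE_w(\tau,s)$ be the continuation of
\[
 \frac12\sum_{(c,d)\ne(0,0)}\frac{y^s}{(c\tau+d)^w\,|c\tau+d|^{2s}} .
\]
One has $G_b^*=(b-1)!\,(2\pi i)^{-b}\cE_b(\tau,0)$. In every weight $w$,
the operator $\delta$ sends $\cE_w(\tau,s)$ to
$-(w+s)\cE_{w+2}(\tau,s-1)/4\pi$. Hence
\begin{equation}\label{eq:raised}
 \delta^mG_b^*=\frac{(m+b-1)!}{(2\pi i)^b(-4\pi)^m}\,\cE_w(\tau,-m).
\end{equation}

Take $\operatorname{Re}s$ large. By M\"obius inversion, the part of the
series $\cE_w(M\tau,s)$ with $(d,M)>1$ is a linear combination of the
$\cE_w(M\tau/e,s)$ with $e\mid M$, $e>1$. Their products with $G_a^*$ have
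smaller level and are orthogonal to $g$, because the traces of $g$ vanish.
Unfolding the remaining part gives
\begin{align*}
 \bigl(G_a^*\,\cE_w(\cdot,s)^{(M)},g\bigr)_M
 &=M^{w/2+s}\,\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\,\zeta_M(w+2s)
   \sum_{n\ge1}\frac{\sigma_{a-1}(n)a_n(g)}{n^{s+k-1}}\\
 &=M^{w/2+s}\,\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\,L(g,s+k-1)\,L(g,s+k-a).
\end{align*}
Here $\zeta_M$ is the zeta function without its Euler factors at $p\mid M$.
The second equality is an identity of Euler products; at $p\mid M$ it uses
only $a_{p^j}(g)=a_p(g)^j$. The nonholomorphic term of $G_2^*$ lies in its
zeroth Fourier coefficient and does not contribute.

Continue to $s=-m$ and substitute in \eqref{eq:parts} and \eqref{eq:raised}.
The result is
\[
 (B^M_{a,b,m},g)_M
 =\frac{4\,(k-2)!\,L(g,k-1-m)\,L(g,k-m-a)}{m!\,(m+a-1)!\,(2\pi i)^b(4\pi)^{k-1}} .
\]
Since $4(2i)^{k-3}(2\pi i)^{k-1}=(4\pi)^{k-1}$, this equals
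$\kappa\rho_m(g)\rho_{m+a-1}(g)$ by \eqref{eq:rho}.
\end{proof}

\subsection{Passage to arbitrary level}

\begin{proof}[Proof of Theorem~\ref{thm:Rankin}]
Apply Theorem~\ref{thm:factor} to each term of \eqref{eq:bracket}. By
\eqref{eq:Eis-eigen}, we may take $\alpha_p=p^{(a-1)/2}$ and
$\beta_p=p^{(b-1)/2}$ in every term. Then
\[
 \prod_{p\mid N/M}(\sqrt p\,\beta_p)^{r_p}=(N/M)^{b/2},\qquad
 \frac1{\alpha_p\beta_p}=p^{m+1-k/2},\qquad
 \frac{\alpha_p}{\beta_p}=p^{m+a-k/2}.
\]
Therefore
\[
 (B^N_{a,b,m},f)_N=(B^M_{a,b,m},g)_M
 \prod_{p\mid N/M}Q_p(p^{m+1-k/2})\,Q_p(p^{m+a-k/2}).
\]
Lemma~\ref{lem:new} and \eqref{eq:rho-f}, with $j=m$ and $j=m+a-1$, give
\eqref{eq:Rankin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Existence follows from Construction~\ref{constr:basis} and
Proposition~\ref{prop:Hecke}. Distinct elements of the basis have distinct
sequences of eigenvalues $a_n(f)$, which gives uniqueness. It remains to
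show that $(f,f)_N\ne0$ when $g=G_k$.

In this case the roots of $P_p$ are $p^{k/2}$ and $p^{1-k/2}$. At each of
the points $z=p^{-k/2}$ and $z=p^{1-k/2}$, exactly one of the two terms on
the right of \eqref{eq:Q} vanishes. Hence $Q_p$ is nonzero at both points.
The numbers $\rho_{-1}(G_k)$ and $\rho_0(G_k)$ are nonzero multiples of
$\zeta(k)$ and $\zeta(k-1)$. By \eqref{eq:rho-f} and \eqref{eq:Rankin},
\[
 (B^N_{2,k,-1},f)_N=\kappa\,\rho_{-1}(f)\rho_0(f)\ne0 .
\]
The form $B^N_{2,k,-1}$ is a linear combination of the orthogonal basis
$\cB_{k,N}$. Thus $(f,f)_N\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge4$ and $f\in\cB_{k,N}$. The substitution $(j,l)=(m+a-1,m)$
identifies the triples in \eqref{eq:K} with the pairs satisfying
\[
 -1\le l<j\le k-1,\qquad j+l\ \text{odd},\qquad j+l<k-2 .
\]
The reflection $(j,l)\mapsto(k-2-l,k-2-j)=(j+b-1,l+b-1)$ carries them to the
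corresponding pairs with $j+l>k-2$. Since $f|W_N=\pm f$, formula
\eqref{eq:rho-Fricke} gives
\[
 \rho_{k-2-l}(f)\,\rho_{k-2-j}(f)=-N^{b-1}\rho_j(f)\,\rho_l(f).
\]
Pair \eqref{eq:K} with $f$ and apply Theorem~\ref{thm:Rankin}. We obtain
\begin{equation}\label{eq:paired}
 (K_{k,N},f)_N
 =\kappa\sum_{j+l\ \mathrm{odd}}\rho_j(f)\rho_l(f)X^jY^l
 =\frac{(f,f)_N}{(k-2)!}\,R_f(X,Y).
\end{equation}
By Proposition~\ref{prop:expansion}, the coefficients of $K_{k,N}$ lie in
$M_k^\flat(N)$. Expansion in the orthogonal basis of Theorem~\ref{thm:basis}
gives $(k-2)!\,K_{k,N}=\sum_fR_f\,f$. The terms of weights zero and two were
computed in Proposition~\ref{prop:expansion}.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Nonvanishing of periods}

\begin{lemma}\label{lem:nonzero}
If $g$ is cuspidal, every zero of a polynomial $Q$ of Lemma~\ref{lem:Jacobi}
lies on the unit circle. Consequently, for every cusp form $f\in\cB_{k,N}$,
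\[
 \rho_j(f)\ne0\qquad(0\le j\le k-2,\ j\ne k/2-1).
\]
\end{lemma}

\begin{proof}
By Deligne's bound \cite{Deligne} for $p\nmid M$, and by \cite{AL} for
$p\mid M$, the polynomial $P_p$ has no zero in the closed unit disc. The
function $z^2P_p(1/z)/P_p(z)$ is holomorphic there and has modulus one on
the boundary. Its modulus is thus at most one in the disc. Since $r\ge1$,
the right side of \eqref{eq:Q} has no zero with $|z|<1$. By
\eqref{eq:reciprocal}, $Q$ has no zero with $|z|>1$ either.

The Euler product gives $L(g,s)\ne0$ for $s\ge k/2+1$. Together with
\eqref{eq:rho-Fricke} at level $M$, this shows that $\rho_j(g)\ne0$ in the
stated range. Now apply \eqref{eq:rho-f}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
For $a,b\ge4$,
\[
 B^N_{a,b,0}=\frac{4\,G_a(\tau)G_b(N\tau)}{(a-1)!\,(b-1)!} .
\]
The formula is therefore the case $m=0$ of \eqref{eq:Rankin}. If $a\ne b$,
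Lemma~\ref{lem:nonzero} shows that $\rho_0(f)\rho_{a-1}(f)\ne0$. Thus the
product has a nonzero component along every cuspidal element of
$\cB_{k,N}$. The linear span of the $\bT_n$ contains the projection onto
each of these components, because the sequences $(a_n(f))_{n\ge1}$,
$f\in\cB_{k,N}$, are linearly independent.
\end{proof}

\subsection{Uniqueness of the basis}

If Theorem~\ref{thm:main} holds for an orthogonal basis, each element of
that basis satisfies the first equality in \eqref{eq:paired}. In large weight
this condition alone determines the oldforms.

\begin{proposition}\label{prop:unique}
Let $g$ be cuspidal, and suppose that $N/M$ has at most $k/2-2$ divisors.
Let $h\in V_g$ be nonzero, with real coefficients. If
\[
 (K_{k,N},h)_N=\kappa\sum_{j+l\ \mathrm{odd}}\rho_j(h)\rho_l(h)X^jY^l,
\]
then $h\in\cB_{k,N}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonzero}, there are at least $k/2-2$ indices $j$ of each
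parity with $\rho_j(g)\ne0$. A square matrix $(d^{\,j})$ with distinct
positive $d$ and distinct $j$ is invertible, by Descartes' rule of signs.
By \eqref{eq:rho-scale}, both $r^{\mathrm{ev}}$ and $r^{\mathrm{od}}$ are
therefore injective on $V_g$.

Write $h=\sum x_ff$, where $f$ runs over $\cB_{k,N}\cap V_g$ and the $x_f$
are real. The hypothesis and \eqref{eq:paired} give
\[
 \sum_fx_f\,r_f^{\mathrm{ev}}(X)\,r_f^{\mathrm{od}}(Y)
 =\sum_{f,f'}x_fx_{f'}\,r_f^{\mathrm{ev}}(X)\,r_{f'}^{\mathrm{od}}(Y).
\]
The products on the right are linearly independent. Hence $x_f^2=x_f$, and
$x_fx_{f'}=0$ for $f\ne f'$.
\end{proof}

\subsection{Level four}

For $N=1,2,3,5$, the Fourier coefficients of the eigenforms can be read off
from the theta product \cite{Zagier,CPZ}. We add the case $N=4$ for cusp
forms. Let $A_n(X,Y)$ be the coefficient of $q^n$ in the cuspidal part of
$K_{k,4}$, keeping only the monomials that are even in $X$. Regard $A_n$ as
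a linear map from the dual of the space of odd polynomials of degree at
most $k-2$ to the space of even ones.

\begin{corollary}\label{cor:four}
The map $A_1$ has rank $\dim S_k(\Gamma_0(4))$. There are unique
endomorphisms $\Theta_n$ of its image such that $A_n=\Theta_nA_1$. They are
simultaneously diagonalizable, and their systems of eigenvalues are the
sequences $(a_n(f))_{n\ge1}$ of the cusp forms $f\in\cB_{k,4}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main},
\[
 A_n=\kappa\sum_{f\ \mathrm{cuspidal}}\frac{a_n(f)}{(f,f)_4}\,
 r_f^{\mathrm{ev}}(X)\,r_f^{\mathrm{od}}(Y).
\]
It suffices to show that $r^{\mathrm{ev}}$ and $r^{\mathrm{od}}$ are
injective on $S_k(\Gamma_0(4))$. For a cusp form $h$, consider the two
equivariant closed forms
\[
 h(\tau)(\tau-X)^{k-2}\,d\tau\pm h(-\bar\tau)(\bar\tau-X)^{k-2}\,d\bar\tau .
\]
Their integrals from $0$ to $i\infty$ are $r_h(X)\mp r_h(-X)$. If one of
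these is zero, the corresponding Eichler cocycle based at $\infty$ vanishes
on the stabilizers of $\infty$ and of $0$. These stabilizers generate
$\Gamma_0(4)$. The Eichler--Shimura theorem
\cite[Theorem~8.4]{ShimuraBook} then gives $h=0$.
\end{proof}

For $N\ge6$ the index of $\Gamma_0(N)$ is at least eight, so
$\dim S_k(\Gamma_0(N))>k/2$ for large $k$. Neither period map is then
injective. Thus $N=4$ was the only remaining level at which the cuspidal
eigenforms can be recovered in this way in every weight.

\end{document}
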